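\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sgn}{sgn}

\title{A lattice proof of existence and relaxation\\ for the one-dimensional weak turbulence model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak turbulence model of an electrostatic plasma couples a particle distribution to a wave spectrum through a resonance condition. Huang and Gamba showed that in one dimension it has global weak solutions, and that their solutions relax to a variationally determined equilibrium when the initial spectrum fills a band.

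We give a short proof of both theorems. We replace the model by finitely many ordinary differential equations, along which the particle distribution stays within its initial bounds and its total variation does not increase. Existence then follows from the theorems of Helly and Arzel\`a--Ascoli, with no parabolic theory. The particle distribution is nonnegative, bounded and of bounded variation at every time. For a spectrum that fills a band, we also show that the whole sequence of Huang--Gamba approximations converges to this solution.

\vspace{6pt}\textbf{Keywords:} quasilinear theory, weak turbulence model, degenerate diffusion, total variation, weak solutions
\end{abstract}

\section{Introduction}

An unstable electron distribution amplifies plasma waves, and the waves in turn diffuse the electrons until the instability is removed. The quasilinear theory of Vedenov, Velikhov and Sagdeev \cite{VVS} and of Drummond and Pines \cite{DP} describes this feedback. In one dimension, Ivanov and Rudakov \cite{IR} reduced it formally to a single degenerate diffusion equation for an auxiliary function $u$. The weak form of that equation contains $(\partial_xu)^2$, so an existence proof must make the gradients of its approximations converge strongly.

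Huang and Gamba \cite{HG} obtained global weak solutions for smooth data. They solve uniformly parabolic problems by the theory of \cite{LSU}, and prove almost everywhere convergence of the gradients by truncation, a regularization in time \cite{LM} and singular weighted estimates, following \cite{APW}. Porteous, Gamba and Huang \cite{PGH} treat much rougher data, again by parabolic regularization and convergence of truncated gradients. They also prove that the particle distribution $f$ can be taken nonnegative for almost every time. Nonnegativity of $f$ is part of the statement in \cite{HG}, but it does not follow from $u\ge0$ and we have not found a proof of it there.

In the first part of this paper we prove the existence theorem of \cite{HG}, including $f\geq0$ at every time. We discretize the momentum and estimate $f$ rather than $\partial_xu$. The discrete $f$ solves a diffusion equation with nonnegative coefficients and no source, so neither its range nor its total variation can grow, however small the coefficients are. This gives strong convergence of the gradients at once, and the set $\{u=0\}$ needs no separate treatment.

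The closest precedent for the method is the work of Coclite, Ridder and Risebro \cite{CRR}. They prove convergence of a difference scheme for $\partial_tw=B(w)\partial_x^2w$ by bounding the variation of $\partial_xw$ with Harten's lemma \cite{Harten}, and the source of compactness here is the same as theirs. Their theorem allows neither an $x$-dependent coefficient nor a reaction term, and we do not use it. Working with $f$ absorbs both. Our argument is also shorter than theirs: time is kept continuous, the discrete weak form is an exact identity, and no separate estimate on the time continuity of the gradient is needed. Difference schemes have long been used to simulate the quasilinear system; see for instance \cite{Kontar}.

In the second part we prove the relaxation theorem of \cite{HG}. The variational problem and the entropy argument are due to Huang and Gamba. We apply the argument directly to the solution, without a regularized entropy or error terms. Their theorem concerns limits of their own approximations, and weak solutions of equations of this type need not be unique \cite{BDU}. We therefore show that those approximations converge to our solution. To do so we integrate the equation for $\log u$ in time and apply the maximum principle. Integration in time is a classical device for uniqueness in the porous medium equation, due to Oleinik; see \cite[Chapter~5]{Vazquez}.

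Sections~\ref{sec:bg} and~\ref{sec:main} present the model and the two theorems. Part~I sets up the lattice system (Section~\ref{sec:lattice}), bounds its solutions (Section~\ref{sec:estimates}) and passes to the limit (Sections~\ref{sec:compact} and~\ref{sec:existence}). Part~II describes the equilibrium (Section~\ref{sec:equilibrium}) and proves convergence to it (Section~\ref{sec:longtime}).

\section{Background}\label{sec:bg}

Let $f(p,t)$ be the particle distribution and $W(k,t)$ the wave spectrum. In normalized units, with a fixed constant $\lambda\ge0$, the model is
\[
 \partial_tf=\partial_p\Big(\Big[\int W\Phi\,dk\Big]\partial_pf\Big),\qquad
 \partial_tW=\Big[\int p\,(\partial_pf)\,\Phi\,dp\Big]W,\qquad
 \Phi=\delta\big(\sqrt{1+\lambda^2k^2}-pk\big),
\]
with initial data $f_0,W_0$. A wave with $k>0$ resonates with the single momentum $p\in\Omega^*=(\lambda,\infty)$ for which $k=\kappa(p):=(p^2-\lambda^2)^{-1/2}$. On $\Omega^*$ put
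\[
 \gamma=\frac p\kappa,\qquad \varphi_0=\kappa^3\,W_0(\kappa),\qquad h_0=f_0-\varphi_0',\qquad g_0=\gamma h_0'.
\]
In terms of $u=\kappa^3W(\kappa,t)$, the system formally reads $\partial_tf=\partial_p(\gamma u\,\partial_pf)$ and $\partial_tu=\gamma u\,\partial_pf$. Thus $f-\partial_pu$ does not depend on time, and
\begin{equation}\label{eq:scalar}
 \partial_tu=\gamma u\,\partial_pf,\qquad f=\partial_pu+h_0,\qquad u(\cdot,0)=\varphi_0 .
\end{equation}
We write $x$ and $p$ interchangeably for the momentum.

\section{Weak formulation and main results}\label{sec:main}

We use the notion of solution of \cite{HG}. For $z$ supported in $k>0$, define
\[
 \langle\Phi,y(p)z(k)\rangle=\int_{\Omega^*}y\,p\kappa^2z(\kappa)\,dp,\qquad
 \langle\partial_p\Phi,y(p)z(k)\rangle=\int_{\Omega^*}y\,\partial_p\big(p\kappa^2z(\kappa)\big)\,dp .
\]
The pair $(f,W)$ is a weak solution on $[0,T]$ if
\begin{align}
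 -\int_0^T\!\!\int_{\mathbb R} f\,\partial_t\zeta-\int_{\mathbb R} f_0\,\zeta(\cdot,0)
 &=\int_0^T\Big(\langle\partial_p\Phi,fW\partial_p\zeta\rangle+\langle\Phi,fW\partial_p^2\zeta\rangle\Big)dt,\label{eq:weakf}\\
 -\int_0^T\!\!\int_{\mathbb R} W\partial_t\xi-\int_{\mathbb R} W_0\,\xi(\cdot,0)
 &=-\int_0^T\Big(\langle\partial_p\Phi,pfW\xi\rangle+\langle\Phi,fW\xi\rangle\Big)dt\label{eq:weakW}
\end{align}
for all $\zeta(p,t)$ and $\xi(k,t)$ in $C_c^\infty(\mathbb R\times[0,T])$ that vanish at $t=T$.

\begin{theorem}[Existence]\label{thm:A}
Let $0\le f_0\in\mathcal S(\mathbb R)$ and $0\le W_0\in C_c^\infty(\mathbb R)$, with $\operatorname{supp}W_0\subset(0,\infty)$. There is a function $u\ge0$ on $\Omega^*\times[0,\infty)$ with the following properties for all $T>0$ and $1\le q<\infty$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $u\in L^q(0,T;W_0^{1,q}(\Omega^*))$, and for every $\eta\in C^1(\Omega^*\times[0,T])$ with $\eta(\cdot,T)=0$,
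\begin{equation}\label{eq:weaku}
 \int_0^T\!\!\int_{\Omega^*}\Big(-u\,\partial_t\eta+\frac\gamma2\,\partial_x(u^2)\,\partial_x\eta\Big)
 =\int_0^T\!\!\int_{\Omega^*}\Big(-\gamma(\partial_xu)^2-\frac{\gamma'}2\,\partial_x(u^2)+g_0u\Big)\eta
 +\int_{\Omega^*}\varphi_0\,\eta(\cdot,0).
\end{equation}
\item Define
\begin{equation}\label{eq:fW}
 W(k,t)=\begin{cases}k^{-3}u\big(\sqrt{k^{-2}+\lambda^2},t\big),&k>0,\\0,&k\le0,\end{cases}
 \qquad
 f(p,t)=\begin{cases}\partial_pu(p,t)+h_0(p),&p>\lambda,\\f_0(p),&p\le\lambda.\end{cases}
\end{equation}
Then $(f,W)$ satisfies \eqref{eq:weakf} and \eqref{eq:weakW}, $f\in L^q(0,T;L^q(\mathbb R))$ and $W\in L^q(0,T;W^{1,q}(\mathbb R))$. For every $t\ge0$ we have $W(\cdot,t)\ge0$ and $0\le f(\cdot,t)\le M:=\max f_0$ almost everywhere.
\end{enumerate}
\end{theorem}

Fix $I=(a,b)$ with $\lambda<a<b<\infty$ and $\operatorname{supp}\varphi_0\subset[a,b]$. The functions $\gamma$, $\varphi_0$ and $h_0$ are smooth on $\bar I$, with $\gamma>0$ and $\varphi_0(a)=\varphi_0(b)=0$. Norms are taken over $I$ unless stated otherwise. The next proposition reduces the theorem to a single identity on $I$.

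\begin{prop}[Reduction]\label{prop:reduction}
Let $u\in C([0,\infty);H_0^1(I))$ and $f=\partial_xu+h_0$. Suppose that $u(0)=\varphi_0$, that $u(t)\ge0$ and $0\le f(t)\le M$ for every $t$, and that
\begin{equation}\label{eq:key}
 \Big[\int_Iu\eta\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_I\big(u\,\partial_t\eta-f\,\partial_x(\gamma u\eta)\big)\,dx\,dt
\end{equation}
whenever $0\le t_1<t_2$ and $\eta\in C^1(\bar I\times[t_1,t_2])$. Then $u$, extended by zero, satisfies Theorem~\ref{thm:A}.
\end{prop}

\begin{proof}
The extension is supported in $\bar I$ and has bounded derivative $\partial_xu$. Moreover $f=f_0$ off $\bar I$, and $\kappa$ is a smooth diffeomorphism of $\Omega^*$ onto $(0,\infty)$. This gives all the assertions about regularity and sign. If $\eta(\cdot,T)=0$, then \eqref{eq:key} on $[0,T]$ reads
\begin{equation}\label{eq:key0}
 \int_0^T\!\!\int_Iu\,\partial_t\eta+\int_I\varphi_0\,\eta(\cdot,0)=\int_0^T\!\!\int_If\,\partial_x(\gamma u\eta).
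\end{equation}
Each of the three weak equations is a case of this identity.

For \eqref{eq:weaku}, write $f=\partial_xu+h_0$, expand $\partial_xu\,\partial_x(\gamma u\eta)$, and use $\int_Ih_0\,\partial_x(\gamma u\eta)=-\int_Ig_0u\eta$.

For \eqref{eq:weakf}, take $\eta=\partial_p\zeta$. Since $p\kappa^2W(\kappa,t)=\gamma u$, the right sides of \eqref{eq:weakf} and \eqref{eq:key0} agree. On the left side of \eqref{eq:weakf}, write $f=f_0+\partial_p(u-\varphi_0)$. The terms in $f_0$ cancel, and integration by parts leaves $\int_0^T\!\int_I(u-\varphi_0)\partial_t\eta$, which is the left side of \eqref{eq:key0}.

For \eqref{eq:weakW}, take $\eta=p\,\xi(\kappa(p),t)$. Since $|\kappa'|=p\kappa^3$, the substitution $k=\kappa(p)$ turns $W\,dk$ into $pu\,dp$. The two sides of \eqref{eq:weakW} are then the negatives of the two sides of \eqref{eq:key0}.
\end{proof}

\begin{remark}
In \cite{HG}, $\eta$ is only required to be bounded and $C^1$ for $0<t<T$, with values at $t=0$ and $t=T$, and the supports of $\zeta$ and $\xi$ may depend on $t$. These test functions are also covered whenever the integrals exist. For $\eta$, let $t_1\downarrow0$ and $t_2\uparrow T$ in \eqref{eq:key}. The supports of $\zeta$ and $\xi$ were used only to make $f_0\partial_t\zeta$ integrable.
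\end{remark}

\subsection{The second theorem: relaxation on a band}

In Part~II we also assume that
\begin{equation}\label{eq:band}
 \{\varphi_0>0\}=I.
\end{equation}
The approximations of \cite{HG} are the classical solutions $u_n\in C^{2,1}(\bar I\times[0,\infty))$ of
\begin{equation}\label{eq:Sn}
 \partial_tu_n=\gamma\mathcal P_n(u_n)\,\partial_x^2u_n+g_0u_n,\qquad u_n|_{\partial I}=0,\qquad u_n(\cdot,0)=\varphi_0,
\end{equation}
where $\mathcal P_n\ge\frac1{2n}$ is smooth and $\mathcal P_n(y)=y+\frac1n$ for $y\ge0$. Set
\[
 \mathcal K=\{v\in H_0^1(I):v\ge0\},\qquad f_v=h_0+v',\qquad \mathcal J(v)=\tfrac12\|f_v\|_2^2 .
\]

\begin{theorem}[Relaxation]\label{thm:B}
Assume the hypotheses of Theorem~\ref{thm:A} and \eqref{eq:band}, and let $u$ be the solution constructed in Part~I.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\mathcal J$ has exactly one minimizer $u_\infty$ in $\mathcal K$. The function $f_\infty=h_0+u_\infty'$ is non-increasing on $I$ and constant on each component of $\{u_\infty>0\}$.
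\item Extend $u_\infty$ by zero, put $f_\infty=f_0$ off $I$, and define $W_\infty$ by \eqref{eq:fW}. As $t\to\infty$,
\[
 \mathcal J(u(t))\to\mathcal J(u_\infty),\qquad u(t)\to u_\infty\ \text{in }H_0^1(I),\qquad f(t)\to f_\infty\ \text{in }L^2(\mathbb R),
\]
and $W(t)\to W_\infty$ uniformly and in every $L^q$ on $(\kappa(b),\kappa(a))$.
\item The whole sequence $u_n$ converges to $u$ in distributions on $I\times(0,\infty)$. Hence every subsequential limit of \eqref{eq:Sn} equals $u$ and satisfies \textup{(ii)}.
\end{enumerate}
\end{theorem}

\part{Existence by lattice approximation}

\section{Approximate solutions on a lattice}\label{sec:lattice}

For $N\ge2$ let $\ell=(b-a)/N$, $x_i=a+i\ell$ and $\gamma_i=\gamma(x_i)$. Write $\langle g\rangle_i$ for the average of $g$ over the cell $(x_{i-1},x_i)$. The unknowns are $U_1(t),\dots,U_{N-1}(t)$, and $U_0=U_N=0$. Put
\[
 F_i=\frac{U_i-U_{i-1}}\ell+\langle h_0\rangle_i\quad(1\le i\le N),\qquad D_i=F_{i+1}-F_i\quad(1\le i\le N-1).
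\]
We approximate \eqref{eq:scalar} by
\begin{equation}\label{eq:ode}
 \dot U_i=\gamma_iU_i\frac{D_i}\ell,\qquad U_i(0)=\varphi_0(x_i)\qquad(1\le i\le N-1).
\end{equation}
The right side is a polynomial in $U$, so there is a unique maximal solution. It satisfies
\begin{equation}\label{eq:exp}
 U_i(t)=\varphi_0(x_i)\exp\Big(\frac{\gamma_i}\ell\int_0^tD_i\,ds\Big)\ge0,\qquad F_i(0)=\langle f_0\rangle_i\in[0,M].
\end{equation}
Let $u^N$ be the piecewise linear function with value $U_i$ at $x_i$, and let $f^N$ equal $F_i$ on the $i$th cell. Then $f^N-\partial_xu^N$ is the step function of cell averages of $h_0$, which tends to $h_0$ uniformly. For any $\psi\in H_0^1(I)$, summation by parts gives
\begin{equation}\label{eq:sbp}
 \int_If^N\psi'\,dx=\sum_{i=1}^NF_i\big(\psi(x_i)-\psi(x_{i-1})\big)=-\sum_{i=1}^{N-1}D_i\,\psi(x_i).
\end{equation}

\section{Uniform estimates}\label{sec:estimates}

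\begin{prop}[Range and total variation]\label{prop:bounds}
The solution of \eqref{eq:ode} exists for all $t\ge0$, the norm $\|f^N(t)\|_2$ is non-increasing, and
\[
 0\le F_i(t)\le M,\qquad\sum_i|D_i(t)|\le\|f_0'\|_1 .
\]
\end{prop}

\begin{proof}
Put $Q_i=\dot U_i/\ell$, so that $Q_0=Q_N=0$ and
\[
 \dot F_i=Q_i-Q_{i-1},\qquad\dot D_i=Q_{i+1}-2Q_i+Q_{i-1}.
\]
Since $U_i\ge0$, each $Q_i$ with $1\le i\le N-1$ is a nonnegative multiple of $D_i$. For a convex $\beta\in C^1(\mathbb R)$ it follows that
\[
 \frac d{dt}\sum_{i=1}^N\beta(F_i)=-\sum_{i=1}^{N-1}Q_i\big(\beta'(F_{i+1})-\beta'(F_i)\big)\le0 .
\]
The choice $\beta(s)=s^2$ shows that $\|f^N\|_2$ is non-increasing. The choice $\beta(s)=\operatorname{dist}(s,[0,M])^2$ gives $0\le F_i\le M$. Hence $|U_i-U_{i-1}|\le\ell(M+\|h_0\|_\infty)$, so $U$ is bounded and the solution is global.

Next, $\sgn(D_i)Q_i=|Q_i|$, so for almost every $t$,
\[
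 \frac d{dt}\sum_{i=1}^{N-1}|D_i|=\sum_{i=1}^{N-1}\sgn(D_i)\dot D_i
 \le\sum_{i=1}^{N-1}\big(|Q_{i+1}|-2|Q_i|+|Q_{i-1}|\big)=-|Q_1|-|Q_{N-1}|\le0 .
\]
The initial value is at most $\|f_0'\|_1$, because every smooth $g$ satisfies
\begin{equation}\label{eq:avg}
 \sum_{i=1}^{N-1}\big|\langle g\rangle_{i+1}-\langle g\rangle_i\big|\le\frac1\ell\int_a^{b-\ell}|g(x+\ell)-g(x)|\,dx\le\|g'\|_1.\qedhere
\end{equation}
\end{proof}

\section{Convergence of the approximations}\label{sec:compact}

We use Helly's theorem in the following form. A sequence of functions on $I$ that is bounded in supremum norm and in total variation has an almost everywhere convergent subsequence, and the limit obeys the same bounds.

\begin{prop}[Strong compactness]\label{prop:compact}
There is a function $u\in C([0,\infty);H_0^1(I))$ such that, along a subsequence and locally uniformly in $t$,
\[
 u^N(t)\to u(t)\ \text{in }H_0^1(I),\qquad f^N(t)\to f(t):=\partial_xu(t)+h_0\ \text{in }L^2(I).
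\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:bounds} and \eqref{eq:avg} with $g=h_0$, all the functions $u^N(t)$ lie in the set
\[
 \mathcal C=\big\{v\in H_0^1(I):\ \|v'\|_\infty\le M+\|h_0\|_\infty,\ \ \TV(v')\le\|f_0'\|_1+\|h_0'\|_1\big\}.
\]
By Helly's theorem and dominated convergence, $\mathcal C$ is compact in $H_0^1(I)$. The equation gives
\[
 \|\partial_tu^N\|_1\le\ell\sum_i|\dot U_i|\le\|\gamma u^N\|_\infty\sum_i|D_i|\le C,
\]
with $C$ independent of $N$ and $t$. By the Arzel\`a--Ascoli theorem, a subsequence of the maps $t\mapsto u^N(t)\in\mathcal C$ converges locally uniformly, for the $L^1$ distance, to a continuous map $u$ into $\mathcal C$. On the compact set $\mathcal C$ the $L^1$ and $H_0^1$ distances are uniformly equivalent, so the continuity and the convergence hold in $H_0^1(I)$. The convergence of $f^N$ follows.
\end{proof}

\section{Proof of the existence theorem}\label{sec:existence}

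\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $u$ be as in Proposition~\ref{prop:compact}. Then $u(0)=\varphi_0$, and the bounds $u\ge0$ and $0\le f\le M$ pass to the limit at every time. Given $\eta\in C^1(\bar I\times[t_1,t_2])$, take $\psi=\gamma u^N\eta$ in \eqref{eq:sbp}. By \eqref{eq:ode},
\[
 \frac d{dt}\,\ell\sum_iU_i\,\eta(x_i,t)=\ell\sum_iU_i\,\partial_t\eta(x_i,t)-\int_If^N\,\partial_x(\gamma u^N\eta)\,dx .
\]
Integrate from $t_1$ to $t_2$ and let $N\to\infty$ along the subsequence. The two Riemann sums converge, since $u^N\to u$ uniformly on $\bar I\times[t_1,t_2]$. The last integral converges, since both of its factors converge in $L^2(I)$ uniformly in $t$. We obtain \eqref{eq:key}, and Proposition~\ref{prop:reduction} applies.
\end{proof}

The limit also inherits the remaining estimates: $u$ is bounded on $\bar I\times[0,\infty)$, the energy $\mathcal J(u(t))$ is non-increasing, and the variation of $f(t)$ on $I$ is at most $\|f_0'\|_1$.

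\part{The equilibrium and convergence to it}

From now on \eqref{eq:band} holds and $u$ is the solution just constructed.

\section{The minimizing equilibrium}\label{sec:equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(i)}]
By Poincar\'e's inequality, $v\mapsto f_v$ maps $\mathcal K$ bijectively onto a closed convex subset of $L^2(I)$. That set has a unique element $f_\infty=f_{u_\infty}$ of least norm, and
\begin{equation}\label{eq:VI}
 \int_If_\infty\,(v-u_\infty)'\,dx\ge0\qquad(v\in\mathcal K).
\end{equation}
Taking $v=u_\infty+\phi$ with $0\le\phi\in C_c^\infty(I)$ gives $f_\infty'\le0$ in distributions. If $\phi\in C_c^\infty(\{u_\infty>0\})$, then $u_\infty\pm\varepsilon\phi\in\mathcal K$ for small $\varepsilon$, so $f_\infty'=0$ on $\{u_\infty>0\}$.
\end{proof}

Expanding the square and using \eqref{eq:VI}, we also get
\begin{equation}\label{eq:gap}
 \mathcal J(v)-\mathcal J(u_\infty)\ge\tfrac12\|v'-u_\infty'\|_2^2\qquad(v\in\mathcal K).
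\end{equation}

\section{Long-time behavior}\label{sec:longtime}

\subsection{The equation for the logarithm}

Set $\mu=1+\|\gamma\|_\infty\big(\|\varphi_0''\|_\infty+\|h_0'\|_\infty\big)$.

\begin{lemma}\label{lem:log}
We have $u\ge\frac12e^{-\mu t}\varphi_0>0$ in $I$. For every $v\in H_0^1(I)$ with compact support in $I$,
\begin{equation}\label{eq:log}
 \int_I\frac v\gamma\log\frac{u(t)}{\varphi_0}\,dx=-\int_0^t\!\!\int_Ifv'\,dx\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_i=\frac12e^{-\mu t}\varphi_0(x_i)$. Initially $U_i>Z_i>0$ for $1\le i\le N-1$. Suppose there is a first time at which $U_i=Z_i$ for one of these indices. At that time $\dot U_i/U_i\le-\mu$ and $U_{i\pm1}\ge Z_{i\pm1}$. But then \eqref{eq:ode} gives
\[
 \frac{\dot U_i}{U_i}\ge\gamma_i\Big(\frac{Z_{i+1}-2Z_i+Z_{i-1}}{\ell^2}-\|h_0'\|_\infty\Big)\ge1-\mu,
\]
a contradiction. So $U_i>Z_i$ for all time, and the lower bound passes to the limit. By \eqref{eq:exp} and \eqref{eq:sbp},
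\[
 \ell\sum_{i=1}^{N-1}\frac{v(x_i)}{\gamma_i}\log\frac{U_i(t)}{\varphi_0(x_i)}=-\int_0^t\!\!\int_If^Nv'\,dx\,ds .
\]
The lower bound on the support of $v$ lets us pass to the limit, which gives \eqref{eq:log}.
\end{proof}

\subsection{The entropy inequality}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(ii)}]
Let $v\in\mathcal K$ have compact support in $I$. Combine \eqref{eq:log} with \eqref{eq:key} for $\eta=1/\gamma$. Since $f-f_v=\partial_xu-v'$, we find
\[
 \int_0^t\!\!\int_If(f-f_v)\,dx\,ds=\int_I\frac1\gamma\Big(\varphi_0-u(t)+v\log\frac{u(t)}{\varphi_0}\Big)dx\le C_v .
\]
The constant $C_v$ does not depend on $t$, because $u$ is bounded and $\varphi_0$ has a positive minimum on $\operatorname{supp}v$. Now $f(f-f_v)\ge\frac12(f^2-f_v^2)$ and $\mathcal J(u(t))$ is non-increasing, so
\[
 \mathcal J(u_\infty)\le\mathcal J(u(t))\le\mathcal J(v)+C_v/t .
\]
Take $v=(u_\infty-\delta)_+$, which has compact support and tends to $u_\infty$ in $H_0^1(I)$ as $\delta\downarrow0$. Letting $t\to\infty$ and then $\delta\downarrow0$ gives $\mathcal J(u(t))\to\mathcal J(u_\infty)$. By \eqref{eq:gap}, $u(t)\to u_\infty$ in $H_0^1(I)$, and hence uniformly. The assertions about $f$ and $W$ follow from \eqref{eq:fW}.
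\end{proof}

\subsection{The limit of the parabolic approximations}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(iii)}]
The weak maximum principle gives $u_n\ge0$. Thus $w_n=u_n+\frac1n\ge\frac1n$ satisfies
\begin{equation}\label{eq:wn}
 \partial_t\log w_n=\gamma\,\partial_x^2w_n+g_0\Big(1-\frac1{nw_n}\Big).
\end{equation}
We claim that
\begin{equation}\label{eq:barriers}
 e^{-\mu t}\varphi_0<w_n<e^{\mu t}\Big(\|\varphi_0'\|_\infty\,d(x)+\frac2n\Big)
 \qquad\text{for both }d(x)=x-a\text{ and }d(x)=b-x .
\end{equation}
These inequalities hold at $t=0$ and on $\partial I$. At a first contact with the lower barrier, $\partial_t\log w_n\le-\mu$ and $\partial_x^2w_n\ge-\|\varphi_0''\|_\infty$. At a first contact with an upper barrier, $\partial_t\log w_n\ge\mu$ and $\partial_x^2w_n\le0$. Either case contradicts \eqref{eq:wn}, by the choice of $\mu$.

By \eqref{eq:log}, for each $t$ we have $\gamma\,\partial_x^2\int_0^tu\,ds=\log(u/\varphi_0)-tg_0$ in distributions on $I$. The right side is continuous, so $\int_0^tu\,ds$ is $C^2$ in $x$ and the identity holds pointwise. Integrate \eqref{eq:wn} in time and subtract. Then $V_n=\int_0^t(w_n-u)\,ds$ satisfies
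\begin{equation}\label{eq:V}
 \partial_tV_n=w_n-u,\qquad\gamma\,\partial_x^2V_n=\log\frac{w_n}u+r_n,\qquad
 r_n=\log\frac{\varphi_0}{\varphi_0+1/n}+\frac{g_0}n\int_0^t\frac{ds}{w_n}.
\end{equation}

Fix $T,\delta>0$. By \eqref{eq:barriers}, $u$ and all the $w_n$ have a common upper bound $B$ on $\bar I\times[0,T]$. Since $u$ is continuous and vanishes on $\partial I$, the upper barriers also provide a compact set $S\subset I$ such that $|w_n-u|<\delta$ on $(\bar I\setminus S)\times[0,T]$ for large $n$. By the lower barrier, $|r_n|<\delta/B$ on $S\times[0,T]$ for large $n$.

For such $n$ and $\sigma=\pm1$, suppose that $\sigma V_n-\delta t$ attains its maximum over $\bar I\times[0,T]$ at a point $(x,t)$ with $t>0$. There $\sigma(w_n-u)\ge\delta$, so $x\in S$ and $\sigma\log(w_n/u)\ge\delta/B$. Then \eqref{eq:V} gives $\sigma\,\partial_x^2V_n>0$, which is impossible at a maximum. The maximum is therefore attained at $t=0$, and $|V_n|\le\delta T$. Hence $V_n\to0$ uniformly on $\bar I\times[0,T]$, and $u_n-u=\partial_tV_n-\frac1n\to0$ in distributions.
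\end{proof}

\section{Conclusion}

The existence theorem of \cite{HG} follows from the elementary estimates of Proposition~\ref{prop:bounds} and the summation by parts \eqref{eq:sbp}. The construction converges strongly at each time, so the relaxation argument can be applied to the solution itself. The method uses the bounded variation of the data, and we do not recover the results of \cite{PGH} for rough data. We make no claim of uniqueness in the class of all weak solutions.

\end{document}
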